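\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\sL{\mathscr L}
\def\1{\mathbf 1}\def\dif{\mathrm d}\def\e{\mathrm e}\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Global heat kernel estimates for non-symmetric operators]{Global heat kernel estimates for time-dependent non-symmetric mixed L\'evy-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhang obtained two-sided heat kernel estimates on bounded time intervals for time-dependent non-symmetric L\'evy-type operators whose jumps may have light tails. We prove two-sided estimates for all times. They consist of a Gaussian term, weighted by the on-diagonal value of the kernel, and a jump term, weighted by a time integral of that value. The constants depend neither on the time horizon nor on the modulus of continuity of the coefficient. In dimensions $d\ge2$ we determine exactly which functions occur on the diagonal. The estimates become explicit for periodic coefficients, and under a sharp Dini condition at infinity. With light tails, the operator may have no invariant measure.

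\medskip\noindent{\bf AMS 2020 Mathematics Subject Classification:} 35K08, 60J35, 47G20.

\noindent{\bf Keywords and Phrases:} Global heat kernel estimates, non-symmetric nonlocal operator, light tails, Harnack inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long time behaviour of heat kernels of nonlocal operators in non-divergence form. We work in the framework of Chen and Zhang \cite{CZ3}, which we recall first.

Let $d\ge 1$. Let $\phi$ be continuous and strictly increasing on $[0,\infty)$, with $\phi(0)=0$, $\phi(1)=1$ and
\[
c_1^\phi(r'/r)^{\beta_1}\1_{\{r'\le1\}}\le \phi(r')/\phi(r)\le c_2^\phi(r'/r)^{\beta_2},\qquad 0<r<r',
\]
for some positive constants $c_i^\phi,\beta_i$. Put $\nu(r):=r^{-d}/\phi(r)$ and $\nu(z):=\nu(|z|)$. \emph{Case 1} means that $\int_0^1\dif r/\phi(r)<\infty$. If this integral diverges, we are in \emph{Case 2} or \emph{Case 3} according as $\int_1^\infty\dif r/\phi(r)$ is infinite or finite. In the three cases let $z^{(\phi)}$ be $0$, $z\1_{\{|z|\le1\}}$ and $z$, respectively. Consider
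\[
\sL^\kappa_tf(x):=\int_{\R^d}\big(f(x+z)-f(x)-z^{(\phi)}\cdot\nabla f(x)\big)\kappa(t,x,z)\nu(z)\dif z .
\]
If $\kappa$ is even in $z$, the bracket is replaced by $\frac12(f(x+z)+f(x-z)-2f(x))$. The following hypotheses of \cite{CZ3} will together be called {\bf (H)}.
\begin{enumerate}[(i)]
\item $\kappa$ is Borel, $\kappa_0^{-1}\le\kappa\le\kappa_0$, and $|\kappa(t,x,z)-\kappa(t,y,z)|\le\ell^2(|x-y|)$. Here $\ell$ is continuous, positive, and constant on $[1,\infty)$. It is either regularly varying at $0$ with index in $(0,1]$, or increasing and slowly varying at $0$ with $\int_0^1\ell(r)\dif r/r<\infty$.
\item $\sup_{0<\lambda\le1}\int_0^\infty\frac{\phi(\lambda)\varpi(r)}{r\phi(\lambda r)}\dif r<\infty$. Here $\varpi(r)=r^2\wedge1$ if $\kappa$ is even in $z$. Otherwise $\varpi(r)$ is $r\wedge1$, $r^2\wedge1$, $r^2\wedge r$ in Cases 1, 2, 3.
\item If $\kappa$ is not even in $z$, then $\int_{|z|\le r}z\kappa(t,x,z)\dif z=0$ for all $r$ in Case 2, and $\int_0^1r^{-1}(\ell(r)+\phi(r))\dif\phi(r)<\infty$ in Cases 2 and 3.
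\end{enumerate}
Under {\bf (H)}, the main theorem of \cite{CZ3} provides a unique heat kernel $p^\kappa_{t,s}(x,y)$. It is a jointly continuous transition probability density, it depends only on the values of $\kappa$ at times in $[t,s]$, and the associated operators satisfy $P_{t,s}f=f+\int_t^sP_{t,r}\sL^\kappa_rf\dif r$ for $f\in C_b^2$. For every $T<\infty$,
\begin{equation}\label{CZ}
p^\kappa_{t,s}(x,y)\asymp (s-t)\,\nu\big(\phi^{-1}(s-t)+|x-y|\big),\qquad 0<s-t\le T,
\end{equation}
with constants depending on $T$ and $\ell$. In \cite{CZ3} time runs over a half-line. We let it run over $\R$, by applying that theorem on every half-line. A coefficient given only for $t\ge0$ may be extended by $1$.

Estimates like \eqref{CZ} were proved for stable-like operators in \cite{CZ1,CZ2,J}; for more general kernels see \cite{KSV,GS,MS}. These works use Levi's method, and their bounds are for bounded time intervals. Iterating \eqref{CZ} loses a factor $\e^{C(s-t)}$.

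Global estimates are known for symmetric Dirichlet forms. See \cite{CK} for mixed stable-like kernels, and \cite{BKKL} and \cite[Theorem 1.8]{CDW} for light tails, where a Gaussian term appears. For second order operators in non-divergence form, Escauriaza \cite{E} proved global Gaussian bounds weighted by a positive solution of the adjoint equation. Analogues for random walks with bounded steps are in \cite{Mu,DG}.

Here we treat $\sL^\kappa_t$ for all times. The main points are the following.
\begin{enumerate}[(i)]
\item We obtain two-sided estimates with constants independent of $T$ and $\ell$, for heavy and light tails alike. No smallness or asymptotic condition in $x$ is imposed on $\kappa$.
\item For $d\ge2$ we find all possible on-diagonal behaviours.
\item We characterize the coefficients for which the estimates of the symmetric theory hold.
\item With light tails the Gaussian and jump terms carry different weights, so the direct analogue of Escauriaza's estimate is false.
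\end{enumerate}

The scale of the process is described by
\[
K(r):=\frac1{r^2}\int_{|z|\le r}|z|^2\nu(z)\dif z,\qquad h(r):=K(r)+\int_{|z|>r}\nu(z)\dif z,
\]
\[
\Phi:=1/h,\qquad R_\tau:=\Phi^{-1}(\tau).
\]
The drift at scale $r$ is $b_r(t,x):=\int(z\1_{\{|z|\le r\}}-z^{(\phi)})\kappa(t,x,z)\nu(z)\dif z$, with $b_r:=0$ if $\kappa$ is even in $z$. We assume that for some $A\ge1$,
\begin{equation}\tag{\bf G}
h(r)\le AK(r)\quad\text{and}\quad|b_r(t,x)|\le Arh(r)\qquad\text{for all } r>0,\ t\in\R,\ x\in\R^d.
\end{equation}
For $r\le1$ both inequalities follow from {\bf (H)}, and there $\Phi\asymp\phi$. For $r\ge1$, the first holds whenever $\phi$ has a positive lower scaling index at infinity. The second holds if $\kappa$ is even in $z$, in Case 2, in Case 3 when that index exceeds $1$, and for $\phi(r)=r^\alpha$. Neither inequality can be dropped from the theorem below; see Example \ref{E:nec}.

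For a positive function $g$ on $(0,\infty)$ and $a>0$, define
\[
M_g(\tau):=\int_0^\tau R_r^d\,g(r)\dif r,\qquad
H^g_a(\tau,x):=g(\tau)\,\e^{-a|x|^2/R_\tau^2}+M_g(\tau)\,\nu(R_\tau+|x|).
\]

\begin{definition}
A continuous function $g:(0,\infty)\to(0,\infty)$ is \emph{admissible} if $g(\tau)\asymp R_\tau^{-d}$ on $(0,1]$ and there are $C,\gamma>0$ such that for all $0<\tau<\tau'$,
\begin{equation}\label{adm}
C^{-1}\Big(\frac{\tau'}{\tau}\Big)^{\gamma}\le\frac{g(\tau)}{g(\tau')}\le C\Big(\frac{\tau'}{\tau}\Big)^{C},\qquad \nu(R_\tau)M_g(\tau)\le Cg(\tau).
\end{equation}
\end{definition}

Write $\Theta:=(d,\kappa_0,c_2^\phi,\beta_2,A)$ and $B_r:=B(0,r)$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\Theta$ and may change from line to line. Our main result is as follows.

\begin{theorem}\label{main}
Assume {\bf (H)} and {\bf (G)}. For $(s,y)\in\R\times\R^d$ put $g(\tau)=g_{s,y}(\tau):=p^\kappa_{s-\tau,s}(y,y)$.
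\begin{enumerate}[\bf (a)]
\item (Global two-sided estimate) There is $C=C(\Theta)$ such that for all $\tau>0$ and $x\in\R^d$,
\begin{equation}\label{two}
C^{-1}H^g_{C}(\tau,x-y)\le p^\kappa_{s-\tau,s}(x,y)\le CH^g_{1/C}(\tau,x-y).
\end{equation}
\item (On-diagonal behaviour) The function $g$ is admissible, and the constants in \eqref{adm} depend only on $\Theta$.
\item (Converse) Let $d\ge2$. For every admissible $g^*$ there is a coefficient $\kappa^*$ such that $p^{\kappa^*}_{-\tau,0}(0,0)\asymp g^*(\tau)$ on $(0,\infty)$. It is even in $z$, uniformly Lipschitz in $x$, and bounded between two positive constants.
\item (Explicit estimate) The estimate
\begin{equation}\label{expl}
p^\kappa_{t,s}(x,y)\asymp R_{s-t}^{-d}\,\e^{-c|x-y|^2/R_{s-t}^2}+(s-t)\,\nu(R_{s-t}+|x-y|),
\end{equation}
with different values of $c$ allowed in the two bounds, holds for all $t<s$ and $x,y$ if and only if $m_{t,s}(y):=\int p^\kappa_{t,s}(x,y)\dif x$ is bounded between two positive constants.
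\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item For $d\ge2$, parts (a)--(c) list all possible shapes of $(t,x)\mapsto p^\kappa_{t,s}(x,y)$: they are exactly the functions $H^g$ with $g$ admissible. Part (c) is not claimed for $d=1$.
\item For $\tau\le1$, \eqref{two} reduces to \eqref{CZ}. In the proofs of \eqref{adm} and \eqref{two}, we use \eqref{CZ} only qualitatively.
\item Estimate \eqref{expl} holds if $\kappa$ is periodic in $x$, or if $\kappa$ is even in $z$ and converges at a Dini rate as $|x|\to\infty$. See Section \ref{S5}. For $\phi(r)=r^\alpha$ this gives \eqref{CZ} with $T=\infty$.
\item On time intervals of length one, the fractional derivative and gradient bounds of \cite{CZ3} are constant multiples of $p^\kappa_{t,t+1}$. Under the assumptions made there, the Chapman--Kolmogorov equation therefore bounds these derivatives by a multiple of \eqref{two} for all $\tau\ge1$. The constant depends on $\ell$, but not on $\tau$.
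\end{enumerate}
\end{remark}

Section \ref{S2} contains estimates for the associated process. In Section \ref{S3} we prove a Harnack inequality that is uniform over jump-dominated and diffusive scales. Theorem \ref{main} is proved in Section \ref{S4}, and Section \ref{S5} contains applications and counterexamples.

\section{Estimates for the associated process}\label{S2}

\subsection{Scaling property}
By \cite[Section 4.5]{CZ3}, $p=p^\kappa$ is the transition density of a Feller process $(X,\P_{t,x})$ that solves the martingale problem for $\sL_t=\sL_t^\kappa$ on $C_b^2$. Hence, by \cite[II.2.42]{JS}, $X$ is a semimartingale without continuous martingale part. Its jumps have compensator $\kappa(r,X_{r-},z)\nu(z)\dif z\dif r$ (the L\'evy system), and its drift for the truncation level $\varrho$ is $b_\varrho$. In particular, Dynkin's formula applies to time-dependent test functions. We write $Z_r:=(r,X_r)$.

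Let $\sigma:=2/A$. Since $h'(r)=-2K(r)/r$, we have for $r<r'$
\begin{equation}\label{sc}
\Big(\frac{r'}r\Big)^{\sigma}\le\frac{\Phi(r')}{\Phi(r)}\le\Big(\frac{r'}r\Big)^2,\qquad
\frac12\le\frac{\tau\dot R_\tau}{R_\tau}\le\frac1\sigma,\qquad
\Big(\frac{r'}r\Big)^{d}\le\frac{\nu(r)}{\nu(r')}\le c_2^\phi\Big(\frac{r'}r\Big)^{d+\beta_2}.
\end{equation}
Also $r^d\nu(r)\le Ch(r)$, and by {\bf (G)},
\[
|\sL_tf|\le Ch(r)\big(\|f\|_\infty+r\|\nabla f\|_\infty+r^2\|\nabla^2f\|_\infty\big).
\]
These facts will be used without comment.

The process $\lambda^{-1}X_{\Phi(\lambda)t}$ is of the same type, with $\phi(\lambda\,\cdot)/\Phi(\lambda)$ and $\Phi(\lambda\,\cdot)/\Phi(\lambda)$ in place of $\phi$ and $\Phi$, and with the same $\Theta$. The normalization $\phi(1)=1$ is lost, but we do not use it. Thus, \emph{by scaling}, any given length may be taken to be $1$, with $\Phi(1)=1$.

\subsection{Superparabolic functions}
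A Borel function $u:\R^{1+d}\to[0,\infty)$ is \emph{superparabolic} in an open set $U$ if $u(t,x)\ge\E_{t,x}u(Z_T)$ whenever $(t,x)\in U$ and $T\ge t$ is a stopping time such that $(Z_r)_{t\le r<T}$ stays in a fixed compact subset of $U$. It is \emph{parabolic} in $U$ if equality holds and $u$ is continuous in $U$.

\begin{lemma}\label{tube}
For each $L\ge1$ there is $c_L=c(L,\Theta)>0$ with the following property. Let $\Phi(r)/L\le t_1-t_0\le L\Phi(r)$ and $|x_1-x_0|\le Lr$, and let $\pi$ be the affine path with $\pi(t_i)=x_i$. Then
\[
\P_{t_0,x_0}\big(|X_t-\pi(t)|<r\text{ for all }t\in[t_0,t_1]\big)\ge c_L .
\]
In particular, $u(t_0,x_0)\ge c_L\inf_{B(x_1,r)}u(t_1,\cdot)$ if $u$ is superparabolic near the closure of this tube.
\end{lemma}

\begin{proof}
By scaling, $r=1=\Phi(1)$. Take $w\in C_b^2$ equal to $1-|x|^2$ on $B_2$ and negative elsewhere, and let $f:=w_+^3$. For $|x|<1$ and $\zeta:=w(x+z)-w(x)$,
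\[
f(x+z)-f(x)\ge3w(x)^2\zeta+3w(x)\zeta_+^2 .
\]
Hence, with the coefficient of $\sL$ evaluated at any point,
\[
\sL f-\dot\pi\cdot\nabla f\ge-C_Lw^2+3\kappa_0^{-1}w\int\zeta_+^2\nu(z)\dif z\qquad\text{in }B_1.
\]
If $|x|\ge1/2$, then $\zeta\ge|z|/4$ whenever $|z|\le1/4$ and $-x\cdot z\ge|x||z|/2$. So the integral is at least $cK(1/4)\ge c/A$. If $|x|<1/2$, then $w\ge3/4$. In both cases the right side is at least $-\lambda w^3$ for some $\lambda=\lambda(L,\Theta)$.

Thus $\e^{\lambda(t-t_0)}f(X_t-\pi(t))$ is a submartingale up to the exit time from the tube, and it vanishes at that time. The claim follows with $c_L=\e^{-\lambda L}$.
\end{proof}

\begin{lemma}\label{jump}
If $u$ is superparabolic near $[t,t+4\Phi(r)]\times\overline{B(x,3r)}$, then
\[
u(t,x)\ge c\int_{t+2\Phi(r)}^{t+4\Phi(r)}\!\int_{\R^d}u(t',w)\,\nu(r+|w-x|)\dif w\dif t' .
\]
\end{lemma}

\begin{proof}
Take $(t,x)=(0,0)$ and $r=1=\Phi(1)$. Fix a unit vector $e$ and let $\pi_\pm(t):=\pm te/2$. Stop $X$ at time $4$, or earlier if $|X_t-\pi_\pm(t)|\ge1/2$. The L\'evy system and Lemma \ref{tube} give
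\[
u(0,0)\ge c\int_0^4\!\int_{|w-\pi_\pm(t)|\ge1}u(t,w)\nu(3+|w|)\dif w\dif t .
\]
For $t\ge2$ the two domains of integration together cover $\R^d$. Add the two inequalities.
\end{proof}

\subsection{Large displacements}
The next lemma is the source of the Gaussian term. Its second part uses that $\Phi$ is quadratic on the scales where this term matters. A comparison of this kind is also used in \cite{CDW}.

\begin{lemma}\label{LD}
Let $\Phi(1)=1$. There are $N,D_0\ge8$, depending only on $\Theta$, such that the following hold for $|x|=D\ge D_0$.
\begin{enumerate}[\rm (i)]
\item Let $F$ be the event that $X$ leaves $B(x,D/2)$ by time $t+1$, with no jump larger than $D/N$ up to and including the exit time. Then $\P_{t,x}(F)\le C(\e^{-cD^2}+\nu(D))$.
\item $\P_{t,x}(|X_{t+1/2}|<1)+\nu(D)\ge c\,\e^{-CD^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $k$ with $k\sigma/2\ge d+3\beta_2$ and $(k-2)\beta_2\ge d+\beta_2$, and put $N:=8k$. For $\varrho>0$ let $Y$ be the compensated sum of the jumps of size at most $\varrho$, and let $\Lambda:=\int_{\varrho<|z|\le D}\nu(z)\dif z$.

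Suppose $\|b_\varrho\|_\infty\le D/8$. On $F$, either $|Y|$ reaches $D/4$, or there are at least $k$ jumps with size in $(\varrho,D]$. Apply the exponential supermartingale inequality to the coordinates of $Y$, and the strong Markov property to these jumps. For $0<\theta\le1/\varrho$ we get
\begin{equation}\label{exp}
\P_{t,x}(F)\le2d\exp\Big(-\frac{\theta D}{4\sqrt d}+\kappa_0\theta^2\varrho^2K(\varrho)\Big)+(\kappa_0\Lambda)^k .
\end{equation}

Assume first that $\nu(1)\ge D^{-2\beta_2}$. Then $\nu(D)\ge cD^{-d-3\beta_2}$, which gives (ii). Take $\varrho=1/\theta=\sqrt D$. Then $|b_\varrho|\le A\sqrt D$, $K(\varrho)\le1$ and $\Lambda\le D^{-\sigma/2}$. So \eqref{exp} is at most $C\nu(D)$.

Assume now that $\nu(1)<D^{-2\beta_2}$, and take $\varrho=1/D$. By \eqref{sc},
\[
\Lambda\le C\nu(1)D^{\beta_2}\le C\nu(1)^{1/2}\le CD^{-\beta_2}.
\]
Hence $|b_\varrho|\le|b_1|+\kappa_0\Lambda\le C$ and $\Lambda^k\le C\nu(1)D^{-(k-2)\beta_2}\le C\nu(D)$. Also $\varrho^2K(\varrho)\le K(1)\le1$. Taking for $\theta$ a small multiple of $D$ proves (i).

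For (ii), note that $D^2\ge h(1/D)\ge D^2(K(1)-\Lambda)\ge D^2/(2A)$ if $D_0$ is large. Let $n:=\lceil D^2\rceil$ and $x_j:=(1-j/n)x$. By Lemma \ref{tube}, from any point of $B(x_j,1/D)$ the process is in $B(x_{j+1},1/D)$ after time $1/(2n)$ with probability at least $c$. So the probability in (ii) is at least $c^n$.
\end{proof}

\section{Parabolic Harnack inequality}\label{S3}

We follow the scheme of Krylov and Safonov \cite{KS}. The nonlocal versions in \cite{CS,CD,SS} need a lower bound on the kernel, of one fixed order, in every dyadic annulus. Such a bound fails for light tails. The proof of the next lemma uses only $h\le AK$ in its place. It combines the choice of a good radius from \cite{CS} with inf-convolution, as in \cite{SS}. Put $Q_r(t,x):=(t,t+\Phi(r))\times B(x,r)$.

\begin{lemma}\label{ABP}
There are $\delta,L_0>0$, depending only on $\Theta$, with the following property. If $u$ is superparabolic and continuous near the closure of $Q=Q_r(t_0,x_0)$ and $u(t_0,x_0)\le1$, then $|\{u\le L_0\}\cap Q|\ge\delta|Q|$.
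\end{lemma}

\begin{proof}
By scaling, $r=6$, $\Phi(1)=1$ and $(t_0,x_0)=(0,0)$. For $t\in[0,1]$ and $\xi\in B_1$ let
\[
v(t,\xi):=\min_{|w|\le5}\big(u(t,w)+|w-\xi|^2\big).
\]
This function is continuous and nonnegative, and $v(0,\xi)\le2$. Take $\psi\in C_b^2$ with $\psi(w)=|w|^2$ on $B_4$ and $\psi\ge16$ elsewhere. Let $C_0\ge1$ bound $|\sL_t\psi(\cdot-\xi)|$. Put
\[
F_\xi(t,w):=u(t,w)+\psi(w-\xi)-v(t,\xi).
\]
Then $F_\xi(t,\cdot)\ge0$ on $\R^d$ as long as $v(t,\xi)\le16$.

\emph{Step 1.} Suppose $t<1$ and $v(t,\xi)\le4$. Let $x$ be a minimizer, so that $|x-\xi|\le2$. Write $D_+$ for the lower right Dini derivative in $t$. We claim that
\begin{equation}\label{dini}
\kappa_0^{-1}\int_{|z|<1}F_\xi(t,x+z)\nu(z)\dif z\le C_0-D_+v(t,\xi).
\end{equation}
Let $\lambda<D_+v(t,\xi)$ and $\eta\in(0,1)$. Let $T$ be the minimum of $t+\eps$ and the exit time from $B(x,\eta/2)$. For small $\eps$, superparabolicity and Dynkin's formula give
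\[
\E_{t,x}F_\xi(Z_T)\le(C_0-\lambda)\E_{t,x}(T-t).
\]
By the L\'evy system, the left side is at least
\[
\kappa_0^{-1}\E_{t,x}\int_t^T\!\int_{\eta<|w-x|<1}F_\xi(t',w)\nu(w-X_{t'})\dif w\dif t'.
\]
Divide by $\eps$ and let $\eps\to0$, using the right continuity of $X$ and Fatou's lemma. Then let $\eta\to0$ and $\lambda\uparrow D_+v$. This proves \eqref{dini}.

\emph{Step 2.} By \eqref{dini}, the continuous function $C_0t-v(t,\xi)$ is nondecreasing while $v\le4$. Hence $v\le3$ on $[0,\theta]$, where $\theta:=1/C_0$, and $C_0t-v$ increases there by at most $3$. Chebyshev's inequality shows that the Borel set
\[
E:=\{(t,\xi)\in(0,\theta)\times B_1:\ C_0-D_+v(t,\xi)\le6/\theta\}
\]
has measure at least $\theta|B_1|/2$.

\emph{Step 3.} Fix $t$ and drop it from the notation. For each $\xi$ in the section $E_t$ choose a minimizer $x_\xi$. The function $\nu\1_{B_1}$ is a positive superposition of the functions $\1_{B_\rho}$, $\rho\le1$, and $\int_{B_1}|z|^2\nu(z)\dif z\ge1/A$. So \eqref{dini} yields $\rho_\xi\in(0,1]$ with
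\begin{equation}\label{good}
\int_{B(x_\xi,\rho_\xi)}F_\xi(w)\dif w\le C\rho_\xi^{d+2}.
\end{equation}
By Vitali's lemma there are countably many $\xi_i\in E_t$, with data $x_i,\rho_i$, such that the balls $B(x_i,\rho_i/10)$ are disjoint and every $x_\xi$ lies in some $B(x_i,\rho_i/2)$.

For such $\xi$ and $i$, the function $l:=F_{\xi_i}-F_\xi$ is affine on $B(x_\xi,\rho_i/2)$, with gradient $2(\xi-\xi_i)$. It satisfies $l(x_\xi)\ge0$ and $l_+\le F_{\xi_i}$. Integrating $l_+$ over this ball and using \eqref{good}, we get $|\xi-\xi_i|\le C\rho_i$. Hence $|E_t|\le C\sum_i\rho_i^d$.

By \eqref{good} again, $u\le F_{\xi_i}+3\le L_0$ on at least half of $B(x_i,\rho_i/10)$, if $L_0$ is large. Therefore $|E_t|\le C|\{w\in B_4:u(t,w)\le L_0\}|$. Integration in $t$ finishes the proof.
\end{proof}

Since $\sqrt{\Phi(r)}/r$ is nonincreasing,
\[
\mathsf d\big((t,x),(t',x')\big):=|t-t'|^{1/2}\vee\Phi(|x-x'|)^{1/2}
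\]
is a metric. Lebesgue measure is doubling for it. Put $\Omega:=(2,4)\times B_2$.

\begin{proposition}\label{WH}
There is $\eps=\eps(\Theta)>0$ with the following property. Let $\Phi(1)=1$, let $u$ be superparabolic and continuous near $[0,5]\times\overline{B_5}$, and let $u(0,0)\le1$. Then $|\{u>\lambda\}\cap\Omega|\le C\lambda^{-\eps}$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
Fix $r_0<1/4$ with $r_0^\sigma\le(1-2^{-\sigma})/2$. Suppose $u(t,\cdot)\ge\lambda$ on $B(x,r)$, where $(t,x)\in[1,5]\times B_3$ and $r\le r_0$. By Lemma \ref{tube}, $u(t-\Phi(r),\cdot)\ge c\lambda$ on $B(x,2r)$. Repeat this until the radius exceeds $r_0$, which uses total time at most $1/2$. Then join the resulting ball to $(0,0)$ by one more tube. We obtain, for some $n=n(\Theta)$,
\begin{equation}\label{poly}
\lambda r^n\le C.
\end{equation}

Call $Q=Q_r(t,x)$ \emph{full} if $|Q\cap\{u\le\lambda\}|<2^{-d-2}\delta|Q|$. In that case Lemma \ref{ABP}, applied with radius $r/2$, gives $u(t,\cdot)>\lambda/L_0$ on $B(x,r/2)$.

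Let $(t,x)\in\Omega':=(\frac32,\frac92)\times B_3$ and $u(t,x)>\lambda$. Put $r_j:=R_{4^{-j}}$ and $Q^j:=Q_{r_j}(t-2\cdot4^{-j},x)$. Fix $j_0\ge1$ with $2^{-j_0}\le r_0$. By \eqref{poly}, $Q^{j_0}$ is not full if $\lambda\ge\lambda_0(\Theta)$. By continuity, $Q^j$ is full for all large $j$. Let $j$ be the last index for which $Q^j$ is not full.

As $Q^{j+1}$ is full, \eqref{poly} gives $2^{1-j}\le C_1\lambda^{-\sigma/(2n)}$. The initial time of $Q^{j+1}$ comes $4^{-j}/2$ after the end of $Q^j$. So Lemma \ref{tube} gives $u>\lambda/L_1$ on $Q^j$, for some $L_1=L_1(\Theta)>1$. Since $Q^j$ is not full, the set $\{\lambda/L_1<u\le\lambda\}$ occupies a fixed fraction of the $\mathsf d$-ball with centre $(t,x)$ and radius $2^{1-j}$.

Let $\Omega_k$ be the $\mathsf d$-neighbourhood of $\Omega$ of radius $C_1\sum_{i>k}L_1^{-i\sigma/(2n)}$, and let $\mu_k:=|\{u>L_1^k\}\cap\Omega_k|$. For $k\ge k_0(\Theta)$ we have $\Omega_k\subset\Omega'$ and $L_1^k\ge\lambda_0$. Vitali's lemma then gives
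\[
\mu_{k+1}\le C\big|\{L_1^k<u\le L_1^{k+1}\}\cap\Omega_k\big|\le C(\mu_k-\mu_{k+1}).
\]
Thus $\mu_k$ decays geometrically, which proves the claim.
\end{proof}

In the next proof the tail is absorbed by adding its time integral to the function. This device is borrowed from \cite{KW}.

\begin{theorem}\label{PHI}
If $u$ is parabolic near $[t,t+5\Phi(r)]\times\overline{B(x,5r)}$, then $u(t+3\Phi(r),x')\le Cu(t,x)$ for $|x'-x|\le r$.
\end{theorem}

\begin{proof}
We may assume $r=1=\Phi(1)$, $(t,x)=(0,0)$ and $u(0,0)\le1$. Let
\[
q:=\tfrac2\sigma\max\{d+\beta_2,(d+2)/\eps\},\qquad H:=\max_{\overline\Omega}\mathsf d(\cdot,\Omega^c)^qu .
\]
It suffices to bound $H$. Suppose $H>0$ is attained at $P=(t_0,x_0)$. Put $u_0:=u(P)$ and $\delta_0:=\mathsf d(P,\Omega^c)\le1$. For $\eta\in(0,\frac12)$ define $\rho$ by $\Phi(\rho)=(\eta\delta_0)^2$, so that $1\ge\rho\ge(\eta\delta_0)^{2/\sigma}$. On $\{|t-t_0|<\Phi(\rho),\,|x-x_0|<\rho\}$ we have $u\le a:=(1-\eta)^{-q}u_0$.

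For $(t,x)\in U:=\{|t-t_0|<\Phi(\rho),\,|x-x_0|<\rho/2\}$, \eqref{sc} gives
\[
\kappa_0\int_{|w-x_0|\ge\rho}u(t,w)\nu(w-x)\dif w\le f(t):=C\rho^{-d-\beta_2}\1_{(2,4)}(t)\int u(t,w)\nu(1+|w|)\dif w .
\]
By Lemma \ref{jump}, $\int f\le C\rho^{-d-\beta_2}$. If $T$ is a stopping time as in the definition of superparabolicity in $U$, the L\'evy system yields
\[
\E_{t,x}(a-u)_+(Z_T)=a-u(t,x)+\E_{t,x}(u-a)_+(Z_T)\le a-u(t,x)+\E_{t,x}\int_t^Tf .
\]
So $\tilde u:=(a-u)_++\int_t^\infty f$ is superparabolic and continuous in $U$.

Apply Proposition \ref{WH} to $\tilde u$ at the point $P$, with a small multiple of $\rho$ as the unit of length. We get a cylinder $\tilde\Omega\subset U\subset\Omega$ with $|\tilde\Omega|\ge c\rho^{d+2}$ and
\[
|\{u\le u_0/2\}\cap\tilde\Omega|\le C(\tilde u(P)/u_0)^\eps|\tilde\Omega|.
\]
The same proposition, applied to $u$, gives $|\{u>u_0/2\}\cap\tilde\Omega|\le Cu_0^{-\eps}$. Add the two bounds and recall that $u_0=H\delta_0^{-q}$. By the choice of $q$,
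\[
1\le C\big((1-\eta)^{-q}-1+\eta^{-q}/H\big)^\eps+C(\eta^{-q}/H)^\eps,
\]
with $C$ independent of $\eta$. Choosing $\eta$ small shows that $H\le C$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

By translation we take $(s,y)=(0,0)$, and we write $M:=M_g$. Let $u(t,x):=p_{t,0}(x,0)$ for $t<0$ and $u(t,x):=0$ for $t\ge0$. By \eqref{CZ} and the Chapman--Kolmogorov equation, $u$ is continuous and bounded outside every neighbourhood of the origin. Also $\int_{-\tau}^0\int u<\infty$ for every $\tau$.

The process $u(Z_r)$, $r<0$, is a right continuous martingale. So for a stopping time $T$ and $t<r<0$,
\[
u(t,x)=\E_{t,x}[u(Z_T);T\le r]+\E_{t,x}[u(Z_r);T>r].
\]
Letting $r\uparrow0$ shows that $u$ is superparabolic in $\R^{1+d}$. If $Z$ stays outside a fixed neighbourhood of the origin before $T$, then the last term tends to $0$ by bounded convergence, and
\begin{equation}\label{mv}
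u(t,x)=\E_{t,x}u(Z_T).
\end{equation}
In particular, $u$ is parabolic away from the origin.

\subsection{Near-diagonal estimate}
Put $\|(t,x)\|:=|t|\vee\Phi(|x|)$ and
\[
S(\tau):=\sup\{u(t,x):\|(t,x)\|\ge\tau\}.
\]
The next lemma is a backward Harnack inequality in the spirit of \cite{FGS}.

\begin{lemma}\label{ND}
Let $L\ge1$. Then $S(\tau)\le C_Lu(t,x)$ whenever $\tau/L\le-t\le L\tau$ and $|x|\le LR_\tau$. Moreover,
\begin{equation}\label{tail}
\nu(R_\tau)\int_{-\tau}^0\!\int_{B_{R_\tau}}u\le CS(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Since $S$ is nonincreasing, we may replace $\tau$ by $\tau/(4L)$ and enlarge $L$. By scaling, it is then enough to treat $\tau=1=\Phi(1)$ and a point $(t_0,x_0)$ with $4\le-t_0\le L$, $|x_0|\le L$. Put $u_0:=u(t_0,x_0)$. Lemma \ref{jump} with $4\Phi(r)=-t_0$ gives
\begin{equation}\label{tail2}
\nu(1)\int_{-1}^0\!\int_{B_1}u\le C_Lu_0 .
\end{equation}
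The choice $(t_0,x_0)=(-4,0)$ proves \eqref{tail}.

Let $(t_1,x_1)\in\Sigma:=\{t<0,\ \frac12\le\|(t,x)\|\le1\}$. For a small $r=r(\Theta)$, Theorem \ref{PHI} gives $u(t_1,x_1)\le Cu(t_1-3\Phi(r),x')$ for all $x'\in B(x_1,r)$, because the cylinders involved avoid the origin. By Lemma \ref{tube} it follows that $u\le C_Lu_0$ on $\Sigma$.

Now let $\|(t,x)\|\ge1$ and $t<0$. Let $T$ be the minimum of $0$ and the entrance time of $Z$ into $[-1,0]\times\overline{B_1}$. If $T<0$ and $Z_T\notin\Sigma$, then $|X_{T-}|\ge1$ and $|X_T|<R_{1/2}\le2^{-1/2}$. So $X$ jumps by more than $1/4$ at $T$. By \eqref{mv}, the L\'evy system and \eqref{tail2},
\[
u(t,x)\le\sup_\Sigma u+\kappa_0\nu(1/4)\int_{-1}^0\!\int_{B_1}u\le C_Lu_0.\qedhere
\]
\end{proof}

The lemma implies
\begin{equation}\label{dbl}
g(\tau)\asymp S(\tau)\asymp S(2\tau),\qquad M(2\tau)\asymp M(\tau)\ge c\,\tau R_\tau^dg(\tau).
\end{equation}
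For $L\ge1$ it also implies
\begin{equation}\label{occ}
cM(\tau)\le\int_{-\tau}^0\!\int_{B_{LR_\tau}}u\le C_LM(\tau).
\end{equation}
Indeed, $\int_{B_{R_r}}u(-r,x)\dif x\ge cR_r^dg(r)$, which gives the lower bound. For the upper bound, the integral of $u$ over $\{a/2<\|(t,x)\|\le a\}$ is at most $CaR_a^dS(a/2)\le C\int_{a/2}^aR_r^dg(r)\dif r$. Sum this over $a=2^{-k}L^2\tau$, $k\ge0$.

\subsection{Proof of (a)}
By scaling, $\tau=1=\Phi(1)$. Write $D:=|x|$.

\emph{Lower bound.} Lemma \ref{jump} with $4\Phi(r)=1$, together with \eqref{dbl} and \eqref{occ}, gives
\[
u(-1,x)\ge cM(1)\nu(1+D)\ge cg(1)\nu(1+D).
\]
If $D\le D_0$, then $u(-1,x)\ge cg(1)$ by Lemma \ref{ND}. If $D\ge D_0$, that lemma gives $u(-1,x)\ge cg(1)\P_{-1,x}(|X_{-1/2}|<1)$. By the last display and Lemma \ref{LD}(ii), $u(-1,x)\ge cg(1)\e^{-CD^2}$.

\emph{Upper bound.} If $D\le D_0$, then $u(-1,x)\le S(1)\le Cg(1)$. Let $D\ge D_0$ and $t\in[-1,0)$, and put $J:=\int_{-1}^0\int_{\R^d}u<\infty$. We separate the large jumps, as in Meyer's decomposition (cf.\ \cite{BGK}).

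Let $T$ be the minimum of $0$, the exit time from $B(x,D/2)$, and the time of the first jump larger than $D/N$. By the L\'evy system, paths with such a jump at $T$ contribute at most $\kappa_0\nu(D/N)J$ to \eqref{mv}. On the remaining paths with $T<0$, the event $F$ of Lemma \ref{LD} occurs and $|X_T|\ge D/2-D/N\ge1$, so $u(Z_T)\le S(1)$. Therefore
\begin{equation}\label{up}
u(t,x)\le CJ\nu(D)+Cg(1)\big(\e^{-cD^2}+\nu(D)\big),\qquad -1\le t<0,\quad D\ge D_0 .
\end{equation}
Integrate this over $|x|\ge L$, where $L\geq D_0$, and use \eqref{occ} on $|x|<L$. Since $g(1)\le CM(1)$, we get $J\le C_LM(1)+CL^{-\sigma}J$. Choosing $L$ large gives $J\le CM(1)$. Now \eqref{up} is the required bound. \qed

\subsection{Proof of (b) and (d)}
By \eqref{CZ}, $g\asymp R_\tau^{-d}$ on $(0,1]$. The upper bound for $g(\tau)/g(\tau')$ follows from \eqref{dbl}. The last inequality in \eqref{adm} follows from \eqref{tail} and \eqref{occ}.

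It remains to prove the polynomial decay of $g$. Let $\Phi(1)=1$. Use \eqref{up} at the time scale $2$, together with $\nu(R_2)M(2)\le CS(1)$. This gives $D_1=D_1(\Theta)\ge2$ such that $u\le S(1)/2$ on $[-2,0)\times B_{D_1}^c$. Every $x$ is within distance $D_1+1$ of the centre of a unit ball contained in $B_{D_1}^c$. So Lemma \ref{tube} gives
\[
u(-2,x)=\E_{-2,x}u(-1,X_{-1})\le(1-c)S(1).
\]
The same bound then holds at all earlier times. Hence $S(D_1^2)\le(1-c)S(1)$. By scaling, $S(D_1^2\tau)\le(1-c)S(\tau)$ for all $\tau$. This proves (b).

If \eqref{expl} holds, then integration in $x$ gives $m\asymp1$, because $\int\nu(R+|x|)\dif x\le Ch(R)$. Conversely, let $m\asymp1$. Then $R_\tau^dg(\tau)\le C$ by Lemma \ref{ND}. The bound $J\le CM$ gives, for $\eta\in(0,1)$,
\[
\tau\le C\int_{-\tau}^0m_{t,0}(0)\dif t\le CM(\tau)\le C\eta\tau+C\tau R_\tau^dS(\eta\tau).
\]
Take $\eta$ small and use \eqref{dbl} to get $R_\tau^dg(\tau)\ge c$. Thus $g\asymp R_\tau^{-d}$ and $M\asymp\tau$, uniformly in $(s,y)$, and (a) becomes \eqref{expl}. \qed

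\subsection{Proof of (c)}\label{Sc}
We construct one coefficient that drives the process away from the origin and one that keeps it there. We then switch between them. In this subsection constants may depend on $\phi$ and $g^*$. In Steps 1 and 2 they do not depend on the parameters $a,a_\pm$.

Replacing $g^*$ by $\int_1^2g^*(\tau r)\dif r$, we may assume that $g^*\in C^1$ and $|\tau\dot g^*|\le ng^*$ for some $n$. Write $M^*:=M_{g^*}$ and $R:=R_\tau$, with $\tau\ge1$.

\smallskip
\emph{Step 1: a supersolution.} Let $q:=\max\{d+\beta_2+2,4n\}$, and define
\[
f_\rho(x):=\Big(1+\frac{|x|^2}{\rho^2}\Big)^{-q/2},\qquad
k(x,z):=\Big(1-\frac{|x\cdot z|}{\delta|z|(R_1^2+|x|^2)^{1/2}}\Big)_+ ,
\]
where $\delta>0$ is small. Let $\rho\ge R_1$ and $k(x,z)>0$. Put $\zeta:=|z|^2/(\rho^2+|x|^2)$ and $\zeta':=2x\cdot z/(\rho^2+|x|^2)$. Then $|\zeta'|\le2\delta\sqrt\zeta$ and $f_\rho(x\pm z)=f_\rho(x)(1+\zeta\pm\zeta')^{-q/2}$. By Taylor's formula,
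\[
\frac{f_\rho(x+z)+f_\rho(x-z)}{2f_\rho(x)}\le\frac{1+C_q\delta^2\zeta}{1+\zeta}\le1-\frac{\zeta}{2(1+\zeta)},
\]
once $\delta$ is fixed small enough. As $d\ge2$, we have $k\ge1/2$ on a set of directions of measure at least $c$. Hence $\sL^kf_\rho\le-ch(\rho+|x|)f_\rho$.

Splitting the integral at $|z|=(\rho+|x|)/2$ gives
\[
\sL^1f_\rho\le Ch(\rho+|x|)f_\rho+C\rho^d\nu(\rho+|x|).
\]
So for $\kappa^-:=a+a_-k$, with $0<a\le1$ and $a_-$ large,
\begin{equation}\label{sup}
\sL^{\kappa^-}f_\rho\le-ca_-h(\rho+|x|)f_\rho+Ca\rho^d\nu(\rho+|x|).
\end{equation}

Put $r:=R+|x|$ and
\[
F_\tau(x):=\int_R^\infty\nu(\rho)f_\rho(x)\frac{\dif\rho}\rho,\qquad\Gamma(\tau):=\int_R^\infty\frac{\dif\rho}{\rho\phi(\rho)}\le\frac C\tau .
\]
Then $c\nu(r)\le F_\tau\le\nu(R)$, where the lower bound comes from $\rho\in[r,2r]$. Let $v(\tau,x):=g^*(\tau)f_R(x)+\mu(\tau)F_\tau(x)$, with $\mu>0$ to be chosen. By \eqref{sup},
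\[
\sL^{\kappa^-}v\le-ca_-h(r)\big(g^*f_R+\mu\nu(r)\big)+C_1a(R^dg^*+\Gamma\mu)F_\tau .
\]
On the other hand,
\[
\partial_\tau(g^*f_R)\ge\frac{g^*f_R}{\tau}\Big(\frac{q|x|^2}{2(R^2+|x|^2)}-n\Big)\ge-Ch(r)g^*f_R,
\]
since the bracket is nonnegative for $|x|\ge R$. Also
\[
\partial_\tau F_\tau\ge-Ch(R)\nu(R)(R/r)^q\ge-Ch(r)\nu(r).
\]
Define $\mu$ by $\mu(1)=1$ and $\dot\mu=C_1a(R^dg^*+\Gamma\mu)$, and fix $a_-$ large. Then $\partial_\tau v\ge\sL^{\kappa^-}v$ for $\tau\ge1$.

By Fubini's theorem and the last inequality in \eqref{adm},
\[
\int_1^\tau\Gamma M^*\le\int_{R_1}^{R}\frac{\Phi(\rho)M^*(\Phi(\rho))}{\rho\phi(\rho)}\dif\rho+\tau\Gamma(\tau)M^*(\tau)\le C_2M^*(\tau).
\]
Hence $\sup_{[1,\tau]}\mu/M^*\le C+C_1C_2a\sup_{[1,\tau]}\mu/M^*$. If $C_1C_2a\le1/2$, then $\mu\le CM^*$, and so
\begin{equation}\label{v}
v(\tau,x)\asymp g^*(\tau)\ \text{ for }|x|\le2R,\qquad v(1,x)\ge c\nu(1+|x|).
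\end{equation}

\emph{Step 2: a subsolution.} Let $\gamma$ be the exponent of $g^*$ in \eqref{adm}. Take $w\in C_b^2$ equal to $1-(\eta^2+|\xi|^2)^{1/4}$ on $B_2$ and negative elsewhere. Put $\xi:=x/R$ and $\underline v(\tau,x):=\tau^{-\gamma}w(\xi)$. Then
\[
\tau^{1+\gamma}\partial_\tau\underline v\le-\gamma w+\sigma^{-1}|\xi||\nabla w|.
\]
Fix $\eta$ so small that the right side is at most $-\gamma/2$ for $|\xi|\le3\eta$. It is at most $C$ for $|\xi|\le1$.

The radial second derivative of $w$ is positive on $\{2\eta\le|\xi|\le1\}$. By compactness there is $\theta\in(0,1)$ such that, on this set,
\[
w(\xi+\lambda e)+w(\xi-\lambda e)-2w(\xi)\ge\theta\lambda^2
\]
whenever $|e|=1$, $0\le\lambda\le\theta$ and $|\xi\cdot e|\ge(1-\theta)|\xi|$.

Choose a Lipschitz function $\chi(\xi,e)\in[0,1]$, even in $e$. We require that it vanish unless $|\xi|\ge2\eta$ and $|\xi\cdot e|\ge(1-\theta)|\xi|$, and that it equal $1$ when $3\eta\le|\xi|\le1$ and $|\xi\cdot e|\ge(1-\theta/2)|\xi|$. Let
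\[
\tilde\kappa:=a+a_+\chi(\xi,z/|z|)\1_{\{|z|\le\theta R\}}.
\]
Since $\tau K(\theta R)\ge1/A$, we have
\[
\tau^{1+\gamma}\sL^{\tilde\kappa}\underline v\ge-Ca+ca_+\1_{\{|\xi|\ge3\eta\}}\qquad\text{for }|\xi|\le1.
\]
Fix $a$ small and then $a_+$ large. Then $\partial_\tau\underline v\le\sL^{\tilde\kappa}\underline v$ for $|x|\le R$. At time $t=-\tau$ define
\[
\kappa^+:=\vartheta\tilde\kappa+(1-\vartheta)\kappa^-,\qquad \vartheta:=(2-|\xi|)_+\wedge1.
\]

\emph{Step 3: switching.} Let $\kappa^*:=1$ for $t\ge-1$. Let $u$ and $g$ now refer to $\kappa^*$. The value $g(2^k)$ depends only on $\kappa^*$ at times $t\ge-2^k$. So we may define $\kappa^*$ inductively on $I_k:=[-2^{k+1},-2^k)$, $k\ge0$, by
\[
\kappa^*:=\kappa^+\ \text{ if }g(2^k)\le g^*(2^k),\qquad\kappa^*:=\kappa^-\ \text{ otherwise}.
\]
This coefficient has the regularity stated in (c), so Lemma \ref{ND} and \eqref{dbl} apply to it.

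Let $E$ be the union of $\{t=-1\}$ and the sets $\{t\in\overline{I_k},\ |x|\le2R_{-t}\}$, over those $k$ for which $\kappa^+$ is used. On such a set, $u\le S(2^k)\le Cg^*(2^k)$. By \eqref{CZ} and \eqref{v}, $u(t,x)\le Cv(-t,x)$ on $E$. Until $Z$ enters $E$ the coefficient is $\kappa^-$, so $v(-t,X_t)$ is a supermartingale up to that time. By \eqref{mv},
\[
g(\tau)\le Cv(\tau,0)\le Cg^*(\tau),\qquad\tau\ge1 .
\]

For the reverse bound fix $k$. Let $j\le k$ be the least index such that $\kappa^+$ is used on all of $I_j,\dots,I_{k-1}$; we allow $j=k$. Either $j=0$, or $\kappa^-$ is used on $I_{j-1}$. In both cases $g(2^j)\ge cg^*(2^j)$.

Start $X$ at $(-2^k,0)$. Stop the submartingale $\underline v(-t,X_t)$ at time $-2^j$, or earlier if $|X_t|\ge R_{-t}$, in which case it is negative. This gives
\[
\P_{-2^k,0}(|X_{-2^j}|<R_{2^j})\ge w(0)2^{-(k-j)\gamma}.
\]
By Lemma \ref{ND} and \eqref{adm}, $g(2^k)\ge c2^{-(k-j)\gamma}g(2^j)\ge cg^*(2^k)$. Together with \eqref{dbl} and \eqref{CZ}, this proves $g\asymp g^*$. The proof of Theorem \ref{main} is complete. \qed

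\section{Examples}\label{S5}

In the first two examples we assume {\bf (H)} and {\bf (G)}, and constants may depend on all the data. By \eqref{CZ}, $m_{t,s}\asymp1$ for $s-t\le1$, while for $s-t>1$,
\[
m_{t,s}(y)\asymp\int m_{t,s-1}(w)\nu(1+|w-y|)\dif w.
\]
So \eqref{expl} holds as soon as, for some $r_0>0$,
\begin{equation}\label{avg}
\int_{B(y,r_0)}m_{t,s}(w)\dif w\asymp1\qquad\text{uniformly in }t<s\text{ and }y.
\end{equation}

\begin{example}[Periodic coefficients]
\emph{If $\kappa$ is $\mathbb Z^d$-periodic in $x$, then \eqref{expl} holds for all times.} Nothing further is assumed about the dependence on $t$ and $z$.

Indeed, by uniqueness $p_{t,s}(x+e,y+e)=p_{t,s}(x,y)$ for $e\in\mathbb Z^d$. So $m_{t,s}$ is periodic, and
\[
\int_{[0,1]^d}m_{t,s}(y)\dif y=\int_{[0,1]^d}\int_{\R^d}p_{t,s}(x,y)\dif y\dif x=1.
\]
This gives \eqref{avg}.
\end{example}

\begin{example}[Dini condition at infinity]
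\emph{Let $\kappa$ be even in $z$ and $|\kappa(t,x,z)-\bar\kappa(t,z)|\le\omega(|x|)$, where $\omega$ is bounded and nonincreasing. If $\int_1^\infty\omega(r)\dif r/r<\infty$, then \eqref{expl} holds for all times. If $\phi(r)=r^\alpha$ and the integral diverges, then \eqref{expl} fails for some such $\kappa$.}

\smallskip
For the first assertion fix $t_0<t_1$. We may take $\kappa=1$ before time $t_0$. Put $m_s:=m_{t_0,s}$ for $s>t_0$ and $m_s:=1$ otherwise. Then $m_s(y)=\int m_t(x)p_{t,s}(x,y)\dif x$ for all $t<s$. Let
\[
\mathcal N(r):=\sup_{s\le t_1,\,y}\int_{B(y,r)}m_s<\infty.
\]

Let $r\le R$ and $s-t=\Phi(R)$. Lemma \ref{ND} gives $\int_{B(y,R_\tau)}g_{s,y'}(\tau)\dif y'\le C$ for all $\tau$. By covering, the integral of $M_{g_{s,y'}}(\Phi(R))$ over $y'\in B(y,R)$ is at most $C\Phi(R)R^d$. So Theorem \ref{main}(a),(b) gives
\[
\P_{t,x}\big(X_s\in B(y,r)\big)\le C\min\Big\{(r/R)^{\gamma\sigma},\ \e^{-c|x-y|^2/R^2}+\Phi(R)R^d\nu(R+|x-y|)\Big\}.
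\]
Integrate against $m_t(x)\dif x$, using the first bound on $B(y,LR)$ and the second outside. We get $\mathcal N(r)\le C(L^d(r/R)^{\gamma\sigma}+L^{-\sigma})\mathcal N(R)$ for all $L\ge1$. Hence, for some $\gamma'>0$,
\begin{equation}\label{nc}
\mathcal N(\sqrt R)\le CR^{-\gamma'}\mathcal N(R),\qquad R\ge1 .
\end{equation}

Let $\chi\in C_c^\infty(B_2)$ be a probability density that is positive on $\overline{B_1}$, and let $r_0\ge1$. Let $\bar X$ be the process with independent increments and coefficient $\bar\kappa$. For $t_0\le t\le s\le t_1$ put
\[
f(t,x):=r_0^{-d}\,\E\chi\big((x-y+\bar X_s-\bar X_t)/r_0\big).
\]
Dynkin's formula, integrated over the starting point, gives
\begin{equation}\label{duh}
\int m_s(x)f(s,x)\dif x-1=\int_{t_0}^s\!\int m_t(x)\,(\sL_t^\kappa-\sL_t^{\bar\kappa})f(t,x)\dif x\dif t .
\end{equation}

Let $R:=R_{\Phi(r_0)+s-t}$. Separating the jumps of $\bar X$ larger than $R$, we write $f(t,\cdot)$ as the convolution of a probability measure with a function $f_0$. The functions $R^df_0(R\,\cdot)$ are bounded in the Schwartz space. To see this, take Fourier transforms: either $r_0\ge cR$, or $s-t\ge\Phi(R)/2$ and the rescaled truncated characteristic exponent is at least $c|\xi|^\sigma$ for $|\xi|\ge1$.

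It follows that $|(\sL_t^\kappa-\sL_t^{\bar\kappa})f|$ is at most $Ch(R)\omega(|x|)$ times an average of translates of $R^{-d}(1+|x|/R)^{-d-1}$. By \eqref{nc}, the inner integral in \eqref{duh} is bounded in absolute value by
\[
Ch(R)R^{-d}\big(\mathcal N(\sqrt R)+\omega(\sqrt R)\mathcal N(R)\big)\le Ch(R)\big(R^{-\gamma'}+\omega(\sqrt R)\big)r_0^{-d}\mathcal N(r_0).
\]
Since $h(R)|\dif t|\le2|\dif R|/R$, the right side of \eqref{duh} is at most $\eta\, r_0^{-d}\mathcal N(r_0)$ in absolute value, where
\[
\eta:=C\int_{r_0}^\infty\big(R^{-\gamma'}+\omega(\sqrt R)\big)\frac{\dif R}R\to0\qquad\text{as }r_0\to\infty.
\]
Taking the supremum over $s$ and $y$, we find $r_0^{-d}\mathcal N(r_0)\le C$ for all large $r_0$. For a larger $r_0$, \eqref{duh} then gives $\frac12\le\int m_sf(s,\cdot)\le\frac32$. The constants do not depend on $t_0,t_1$, so \eqref{avg} holds with radius $2r_0$.

\smallskip
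For the second assertion take $\bar\kappa=1$ and
\[
\kappa(x,z):=1+\omega(|z|)\1_{\{|z|\ge1\}}(1-2|x|/|z|)_+ .
\]
Use \eqref{duh} with $s=0$ and $f(t,x):=p^{\bar\kappa}_{t,1}(x,0)$. This stable density is strictly radially decreasing, with scale $\varrho=(1-t)^{1/\alpha}$. The added jumps satisfy $|x\pm z|\ge|x|$, so $(\sL^\kappa-\sL^{\bar\kappa})f\le0$ everywhere. On $B_\varrho$, the jumps with $4\varrho\le|z|\le5\varrho$ make it at most $-c\,\omega(5\varrho)\varrho^{-d-\alpha}$. If $m\ge c$, then \eqref{duh} gives $\int_{-\infty}^0\omega(5\varrho)(1-t)^{-1}\dif t\le C$. This contradicts the divergence of the Dini integral.
\end{example}

\begin{example}[Power tails]
Let $d\ge2$, and let $\phi(r)=r^\alpha$ for $r\le1$ and $\phi(r)=r^\beta$ for $r\ge1$, where $0<\alpha<2$ and $0<\beta\neq2$. Then $R_\tau\asymp\tau^{1/(\beta\wedge2)}$ for $\tau\ge1$. Consider $g^*\asymp R_\tau^{-n}$ on $[1,\infty)$, with $g^*\asymp R_\tau^{-d}$ on $(0,1]$. It is admissible exactly when
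\[
0<n<d+\beta\quad(\beta<2),\qquad 0<n\le d+\beta\quad(\beta>2).
\]
By Theorem \ref{main}(c), all these decay rates occur.

For $\beta=\alpha$, parts (a) and (b) show that for $\tau=s-t\ge1$ the ratio of the two sides of \eqref{CZ} lies between $c\tau^{-1}$ and $C\tau^{d/\alpha}$. Here $c,C$ may depend on $\ell$. By (c), neither exponent can be improved over the class of all coefficients.

Now let $\beta>2$. If $n\ge d+2$, then $M_{g^*}(\tau)/(\tau R_\tau^dg^*(\tau))\to\infty$. So the heat kernel is not comparable to the right side of \eqref{expl} times any weight independent of $x$.

Take $n=d+\beta$ and use the time-independent coefficient $\kappa^-$ of Section \ref{Sc} at all times. The comparison in Step 3, with $E=\{t=-1\}$, gives $g\le Cg^*$. Hence $M_g\asymp1$ on $[1,\infty)$, and \eqref{two} reads
\[
p^{\kappa^-}_{0,\tau}(x,0)\asymp(\sqrt\tau+|x|)^{-d-\beta},\qquad\tau\ge1 .
\]
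\emph{This process has no nonzero locally finite invariant measure.} Indeed, applying \eqref{CZ} to the last unit of time shows that $\P_{0,x}(X_\tau\in B_1)\asymp p_{0,\tau}(x,0)$. So an invariant measure $\mu$ satisfies
\[
\mu(B_1)\asymp\int(\sqrt\tau+|x|)^{-d-\beta}\mu(\dif x)\qquad\text{for all }\tau\ge1.
\]
By dominated convergence $\mu(B_1)=0$, and then $\mu=0$.
\end{example}

\begin{example}[Necessity of {\bf (G)}]\label{E:nec}
Assume only {\bf (H)}, and suppose that \eqref{two} holds for $\kappa\equiv1$. Integrating the lower bound gives $g(\tau)\le CR_\tau^{-d}$. Fourier inversion gives $g(\tau)\ge cr^{-d}\e^{-2\tau h(r)}$ for every $r>0$. With $\tau=\Phi(R)$ and $r=R/L$, we obtain $h(R/L)\ge2h(R)$ for a fixed large $L$ and all $R$. Therefore
\[
h(R)\le h(R/L)-h(R)=2\int_{R/L}^RK(r)\frac{\dif r}r\le L^2K(R).
\]
This is the first inequality in {\bf (G)}. So \eqref{two} holds for all even coefficients satisfying {\bf (H)} if and only if $h\le AK$ for some $A$.

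Suppose next that $h\le AK$ and that \eqref{two} holds for a coefficient $\kappa=\kappa(z)$. Again $R_\tau^dg(\tau)\le C$. The upper bound then shows that the family $(X_\tau-X_0)/R_\tau$, $\tau>0$, is tight. The family $(X_\tau-X_0-\tau b_{R_\tau})/R_\tau$ is also tight, by the L\'evy--It\^o decomposition and \eqref{sc}. Hence $\tau|b_{R_\tau}|\le CR_\tau$, which is the second inequality in {\bf (G)}.
\end{example}

\end{document}
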